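\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tA}{\tilde{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Huber regression with covariate filtering: \\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the theorem of Pensia, Jog, and Loh that Huber regression on filtered covariates is near-optimal for heavy-tailed, adversarially contaminated data. The original proof rests on a stability theorem obtained from minimax duality, Talagrand's inequality, matrix concentration, and a rounding argument. We give a short proof that uses none of these tools and also covers the analysis of the filter. We select a stable subset of the sample one point at a time, and a single supermartingale controls its size, its trace, and its largest eigenvalue. The smallest eigenvalue then follows from a union bound over a net. The proof also removes the logarithmic factor in the dimension from both the error rate and the sample size.
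\end{abstract}

\section{Introduction}

The Huber estimator tolerates outliers in the responses of a linear model, but one outlying covariate can move it arbitrarily far. Pensia, Jog, and Loh~\cite{PJL} proposed a simple remedy: pass the covariates through the spectral filter used in robust mean estimation, and minimize the Huber loss on the points that survive. Their main result~\cite[Theorem 3.8]{PJL} concerns isotropic covariates in $\R^p$ with $k \ge 4$ bounded moments, independent noise, and an adversary who replaces an $\epsilon$-fraction of the data. It states that for $n = \Omega(p \log p + \log(1/\tau))$, the estimator with Huber parameter $\gamma$ satisfies
\begin{equation}
\label{EqnPJL}
\|\widehat{\beta} - \beta^*\|_2 \lesssim \gamma\left(\sqrt{\frac{p \log p}{n}} + \sqrt{\frac{\log(1/\tau)}{n}} + \epsilon^{1-1/k}\right)
\end{equation}
with probability at least $1-\tau$. On the same event, the loss is $\Omega(1)$-strongly convex within distance $\Omega(\gamma)$ of $\widehat{\beta}$.

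Although the algorithm is simple, a complete proof of this guarantee is long. The empirical covariance of a heavy-tailed sample does not concentrate exponentially, so one has to show that it does so after a few points are deleted. This is the stability theorem of Diakonikolas, Kane, and Pensia~\cite{DKP}. Its proof relaxes subsets to weights and applies minimax duality. It then bounds empirical processes indexed by positive semidefinite matrices, using symmetrization, contraction, and the Talagrand and matrix Bernstein inequalities, and finally rounds the weights to a subset. The regression analysis needs a further empirical process argument for the smallest eigenvalue~\cite[Proposition C.1]{PJL}, as well as the filtering theorem of Diakonikolas and Kane~\cite{DK}.

\subsection{Our contributions}

We prove the theorem from first principles, with $p$ in place of $p \log p$ in both the rate and the sample size (Theorem~\ref{ThmMain}). Every tail bound in the proof is Markov's inequality applied to an exponential moment. Beyond this, we use the Sherman--Morrison formula, Hoeffding's lemma, and a $1/2$-net of the sphere.

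Two observations account for the simplification. First, the stable subset can be built greedily. We scan the uncontaminated points in order and reject any point that could raise a smoothed version of the largest eigenvalue by too much. Each point is independent of the earlier decisions, so we only need two moments of a fixed quadratic form. No supremum over directions or matrices appears, and there are no weights to round. Second, once the largest eigenvalue of the subset is controlled, lower bounds extend from a net of constant mesh to the whole sphere. It therefore suffices to bound the lower tail in one direction at a time, which is easy even for heavy-tailed data.

\subsection{Related work}

The closest work on stability is that of Oliveira, Rico, and Thompson~\cite{ORT}, who recently removed the logarithmic factor from the theorem of~\cite{DKP} in their study of mean estimation. Their result is more general than our Proposition~\ref{PropStable}, being dimension-free and valid for every $k \ge 2$, and we do not claim stability without the logarithm as new. They work with weights on the sample, through the concentration of counting and truncated empirical processes. Our aim is to avoid empirical process theory altogether.

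Our smoothed eigenvalue is built from the barrier of Batson, Spielman, and Srivastava~\cite{BSS}. Its variational form comes from the regularization viewpoint of Allen-Zhu, Liao, and Orecchia~\cite{ALO}; see also Pesenti and Vladu~\cite{PV}. Srivastava and Vershynin~\cite{SV} first applied the barrier to random samples, and their shifts are governed by two quadratic forms analogous to ours. They keep every point, so their bound on the largest eigenvalue requires a tail condition on projections of every rank, and it holds in expectation. What we add is the option of rejecting a point, with the rejection charged to the same supermartingale as the growth of the barrier.

The remaining ingredients are known, and we prove them in the form we need. Truncation is a standard route to the smallest eigenvalue~\cite{KM,DKP}, and our lower tail bound for nonnegative summands is that of Maurer~\cite{Mau}. The filter and the idea of analyzing it by a supermartingale come from~\cite{DKKLMS,DK}. Lemma~\ref{LemSigns} uses the Gaussian linearization of Hsu, Kakade, and Zhang~\cite{HKZ}. The outline of Section~\ref{SecHuber}, including the three-term decomposition of the gradient, is that of~\cite{PJL}, who in turn build on Sun, Zhou, and Fan~\cite{SZF}.

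\subsection{Organization}

Section~\ref{SecPrelim} describes the model, states the stability result, and analyzes the filter. Section~\ref{SecHuber} proves the main theorem, and Section~\ref{SecStability} proves the stability result. Section~\ref{SecDiscussion} closes with a brief discussion. Appendix~\ref{AppFilter} checks that the theorem applies to every filter with the guarantee assumed in~\cite{PJL}.

\section{Background and problem setup}
\label{SecPrelim}

We write $\|\cdot\|_2$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\preceq$ for the semidefinite order. For a subset $H$ of $[n] = \{1, \dots, n\}$, we let $H^c = [n] \setminus H$. The constants hidden by $\lesssim$ depend only on the moment bound $\sigma_{x,k}$ below, and not otherwise on $k$. The Huber loss with parameter $\gamma > 0$ is the convex function $h_\gamma$ with $h_\gamma(0) = 0$ and derivative $\psi_\gamma(t) = \max\{-\gamma, \min\{t, \gamma\}\}$.

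\subsection{Linear model}

Let $(X_j, Y_j)$, for $j \in [2n]$, be i.i.d.\ observations with $Y_j = X_j^T \beta^* + Z_j$.

\begin{assumption}
\label{AsModel}
We have $\E X_j = 0$ and $\E X_j X_j^T = I$. For some $k \ge 4$, we have $(\E |v^T X_j|^k)^{1/k} \le \sigma_{x,k}$ for all unit vectors $v$. The noise $Z_j$ is independent of $X_j$.
\end{assumption}

An adversary inspects the sample and overwrites at most $2\epsilon n$ observations, producing $(X_j', Y_j')_{j \in [2n]}$. As in~\cite{PJL}, the estimator begins by forming the differences\footnote{If the adversary may also reorder the data, shuffle them uniformly at random before pairing. The composition of the two permutations is uniform and independent of the sample, so we are back in the model above.}
\begin{equation*}
(\tx_i, \ty_i) := \left(\frac{X'_i - X'_{n+i}}{\sqrt{2}}, \frac{Y'_i - Y'_{n+i}}{\sqrt{2}}\right), \qquad i \in [n].
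\end{equation*}
Define $x_i := (X_i - X_{n+i})/\sqrt{2}$ and $z_i := (Z_i - Z_{n+i})/\sqrt{2}$. These $2n$ variables are independent and symmetric, and for every unit vector $v$,
\begin{equation*}
\E x_i x_i^T = I, \qquad \left(\E |v^T x_i|^4\right)^{1/4} \le \left(\E |v^T x_i|^k\right)^{1/k} \le \sigma := \sqrt{2}\, \sigma_{x,k}.
\end{equation*}
Note that $\sigma \ge 1$. We have $(\tx_i, \ty_i) = (x_i, x_i^T \beta^* + z_i)$ for all $i$ outside a set $B$ with $|B| \le 2\epsilon n$. For $H \subseteq [n]$, we denote the clean and observed second moment matrices by
\begin{equation*}
A_H := \sum_{i \in H} x_i x_i^T, \qquad \tA_H := \sum_{i \in H} \tx_i \tx_i^T.
\end{equation*}

\subsection{Stability conditions}

Fix a confidence parameter $\ell > 0$. When about $m$ points may be deleted, the relevant error levels for second and first moments are
\begin{equation*}
\eta_m := \left(\frac{m}{n}\right)^{1-2/k} + \frac{p + \ell}{m}, \qquad \delta_m := \sqrt{\frac{m \eta_m}{n}} = \sqrt{\left(\frac{m}{n}\right)^{2-2/k} + \frac{p+\ell}{n}}.
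\end{equation*}
The following result, proved in Section~\ref{SecStability}, provides a large set of clean covariates that stays nearly isotropic under further deletions:

\begin{proposition}
\label{PropStable}
Let $m$ be a real number with $6\ell \le m \le n/(6\sigma^4)$. There is a set $G \subseteq [n]$, determined by the matrices $x_1x_1^T, \dots, x_nx_n^T$, such that with probability at least $1 - 2e^{-\ell}$,
\begin{itemize}
\item[(i)] $|G^c| \le m/2$ and $\trace A_G \le 3np$, and
\item[(ii)] $\|A_H - nI\|_2 \le 60 K \sigma^4 n \eta_m$ for all $K \ge 1$ and all $H \subseteq G$ with $|H^c| \le Km$.
\end{itemize}
\end{proposition}

The set $G$ is used only in the analysis. It depends on neither the noise nor the adversary.

\subsection{Iterative filtering algorithm}

Algorithm~\ref{AlgFilter} is the filter with independent removal~\cite{DK}, written for data whose mean is known to be zero. Each round deletes between $1$ and $m$ points, so there are at most $3m$ rounds, and fewer than $4m$ points are deleted in total.

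\begin{algorithm}[h]
\caption{Covariate filter}
\label{AlgFilter}
\begin{algorithmic}[1]
\Function{FilteredCovariates}{$(\tx_i)_{i \in [n]}, \epsilon'$}
\State $m \gets \lceil \epsilon' n \rceil$ and $T \gets [n]$
\While{$|T^c| < 3m$ and $\tA_T \ne 0$}
\State $v \gets$ a leading unit eigenvector of $\tA_T$, and $w_i \gets (v^T \tx_i)^2$ for $i \in T$
\State $L \gets$ the $m$ indices in $T$ with the largest $w_i$
\State delete each $i \in L$ from $T$ independently with probability $\pi_i = w_i / \max_{j \in L} w_j$
\EndWhile
\State \Return $T$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{LemFilter}
Let $m = \lceil \epsilon' n \rceil \le n/6$. Fix data for which $|B| \le m/2$ and conclusions (i) and (ii) of Proposition~\ref{PropStable} hold. With probability at least $1 - 2^{-m}$, the output of Algorithm~\ref{AlgFilter} satisfies
\begin{equation}
\label{EqnFilter}
|T^c| \le Km \qquad \text{and} \qquad \|\tA_T\|_2 \le n(1 + K\eta_m),
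\end{equation}
where $K = 720\sigma^4$.
\end{lemma}

\begin{proof}
Call an index \emph{good} if it lies in $G \setminus B$, and \emph{bad} otherwise. At most $m$ indices are bad. Let $\Delta := 180 \sigma^4 n \eta_m$. By (ii), we have $\|A_G\|_2 \le n + \Delta$, and $\|A_J\|_2 = \|A_G - A_{G \setminus J}\|_2 \le \Delta$ for every $J \subseteq G$ with $|J| \le m$.

Call a round \emph{active} if it starts with $\|\tA_T\|_2 > n + 4\Delta$. In an active round, the scores $w_i$ of the bad indices in $T$ sum to more than $3\Delta$. The same is then true of the $m$ largest scores, which are those in $L$. The good indices in $L$ contribute at most $\Delta$, so the bad indices in $L$ contribute at least twice as much.

Let $D_g$ and $D_b$ count the good and bad indices deleted so far in active rounds. Conditionally on the past, an active round multiplies $2^{D_g - D_b}$ by a factor with mean
\begin{equation*}
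\prod_{\text{good } i \in L} (1 + \pi_i) \prod_{\text{bad } i \in L} \left(1 - \frac{\pi_i}{2}\right) \le \exp\Bigg(\sum_{\text{good } i \in L} \pi_i - \frac{1}{2} \sum_{\text{bad } i \in L} \pi_i\Bigg) \le 1.
\end{equation*}
Hence $\E\, 2^{D_g - D_b} \le 1$ at termination. Deletions cannot increase $\|\tA_T\|_2$. Thus, if the output has $\|\tA_T\|_2 > n + 4\Delta$, then every round was active and $D_g + D_b \ge 3m$. Since $D_b \le m$, this forces $D_g - D_b \ge m$, which has probability at most $2^{-m}$.
\end{proof}

\section{Huber regression}
\label{SecHuber}

Given the output $T$ of the filter, the estimator $\widehat{\beta}$ is the minimizer of
\begin{equation*}
\cL_\gamma(\beta) := \frac{1}{|T|} \sum_{i \in T} h_\gamma(\ty_i - \tx_i^T \beta).
\end{equation*}

\begin{theorem}
\label{ThmMain}
Under Assumption~\ref{AsModel}, there is a constant $c > 0$, depending only on $\sigma_{x,k}$, with the following property. Let $\tau \in (0,1)$ and $\ell := \log(8/\tau)$, and suppose
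\begin{equation*}
p \le cn, \qquad 4\epsilon + \frac{6\ell}{n} \le \epsilon' \le c, \qquad \P\left(|Z_1 - Z_2| \ge \frac{\gamma}{\sqrt{2}}\right) \le c.
\end{equation*}
Then with probability at least $1 - \tau$, the loss $\cL_\gamma$ has a unique minimizer $\widehat{\beta}$, it is $\frac{1}{2}$-strongly convex on the ball of radius $c\gamma$ around $\widehat{\beta}$, and
\begin{equation*}
\|\widehat{\beta} - \beta^*\|_2 \lesssim \gamma \left(\sqrt{\frac{p + \ell}{n}} + (\epsilon')^{1-1/k}\right).
\end{equation*}
In particular, if $\tau \le 1/2$ and $\epsilon' = \Theta\left(\epsilon + \frac{\log(1/\tau)}{n}\right)$ lies in this range, then
\begin{equation*}
\|\widehat{\beta} - \beta^*\|_2 \lesssim \gamma \left(\sqrt{\frac{p}{n}} + \sqrt{\frac{\log(1/\tau)}{n}} + \epsilon^{1-1/k}\right).
\end{equation*}
\end{theorem}

\begin{remark}
The last choice of $\epsilon'$ is the one in the statement of~\cite[Theorem 3.8]{PJL}. The proof given there adds a term of order $(p \log p)/n$ to $\epsilon'$. Theorem~\ref{ThmMain} yields the bound~\eqref{EqnPJL} for either choice.
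\end{remark}

\begin{remark}
\label{RemAnyFilter}
The proof uses the filter only through the inequalities~\eqref{EqnFilter}, with an arbitrary constant $K$. In~\cite{PJL}, the filter is specified by a stability guarantee. Appendix~\ref{AppFilter} shows that any filter with that guarantee satisfies~\eqref{EqnFilter}, so the theorem holds for it as well.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $m = \lceil \epsilon' n \rceil$, so that $6\ell \le m \le 2\epsilon' n \le 2cn$ and $|B| \le m/2$. For small $c$, Proposition~\ref{PropStable} and Lemma~\ref{LemFilter} apply. Let $\mathcal{E}$ be the event that (i), (ii), and~\eqref{EqnFilter} hold, so $\P(\mathcal{E}) \ge 1 - 3e^{-\ell}$. We bound the gradient at $\beta^*$ (Lemma~\ref{LemGrad}) and the curvature near $\beta^*$ (Lemma~\ref{LemCurv}), starting with a standard estimate.

\begin{lemma}
\label{LemSigns}
Fix vectors $u_i \in \R^p$, and let $A = \sum_i u_i u_i^T$. If the $a_i \in [-1,1]$ are independent and centered, then $\left\|\sum_i a_i u_i\right\|_2^2 \le 2 \trace A + 4\ell \|A\|_2$ with probability at least $1 - e^{-\ell}$.
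\end{lemma}

\begin{proof}
Assume $A \neq 0$. Let $W = \sum_i a_i u_i$ and $t = 1/(2\|A\|_2)$, and let $g$ be an independent standard Gaussian vector. Hoeffding's lemma gives $\E e^{s a_i} \le e^{s^2/2}$ for all $s \in \R$, so
\begin{equation*}
\E e^{t\|W\|_2^2/2} = \E e^{\sqrt{t}\, g^T W} \le \E e^{t g^T A g/2} = \det(I - tA)^{-1/2} \le e^{t \trace A}.
\end{equation*}
The last step uses $(1-s)^{-1/2} \le e^s$ on $[0, 1/2]$. Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}
\label{LemGrad}
On $\mathcal{E}$, outside an event of probability at most $e^{-\ell}$, we have $\|\nabla \cL_\gamma(\beta^*)\|_2 \lesssim \gamma \delta_m$.
\end{lemma}

\begin{proof}
Let $H := (T \cap G) \setminus B$, so $|H^c| \le (K+1)m$. The observed and clean data agree on $H$, so
\begin{equation*}
-|T| \, \nabla \cL_\gamma(\beta^*) = \sum_{i \in G} \psi_\gamma(z_i) x_i - \sum_{i \in G \setminus H} \psi_\gamma(z_i) x_i + \sum_{i \in T \setminus H} \psi_\gamma(\ty_i - \tx_i^T \beta^*) \tx_i.
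\end{equation*}
Conditionally on the $x_i$'s, the set $G$ is fixed, and the variables $\psi_\gamma(z_i)/\gamma$ are independent, centered, and bounded by $1$. By Lemma~\ref{LemSigns}, outside an event of probability $e^{-\ell}$, the first sum has norm at most $\gamma$ times
\begin{equation}
\label{EqnClean}
\sqrt{2 \trace A_G + 4\ell \|A_G\|_2} \lesssim \sqrt{np + n\ell + mn\eta_m} \lesssim n \delta_m.
\end{equation}
By (ii) and~\eqref{EqnFilter}, the positive semidefinite matrices $A_{G \setminus H} = A_G - A_H$ and $\tA_{T \setminus H} = \tA_T - A_H$ have norm $\lesssim n\eta_m$. Each of the other two sums has at most $(K+1)m$ terms, with coefficients bounded by $\gamma$. By the Cauchy--Schwarz inequality, its inner product with any unit vector is $\lesssim \gamma \sqrt{m \cdot n\eta_m} = \gamma n \delta_m$. Finally, $|T| \ge n/2$ for small $c$.
\end{proof}

\begin{lemma}
\label{LemCurv}
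Let $c_0 := (1000\sigma^4)^{-2}$ and $r := \gamma\sqrt{c_0/12}$. On $\mathcal{E}$, outside an event of probability at most $3e^{-\ell}$, the loss $\cL_\gamma$ is $\frac{1}{2}$-strongly convex on $\{\beta : \|\beta - \beta^*\|_2 \le r\}$.
\end{lemma}

\begin{proof}
Let $m_0 := c_0 n$. Take $c \le c_0/4$ small enough that $(K+1)m \le m_0$ and $p + \ell \le c_0^{3/2} n$. Then $\eta_{m_0} \le 2\sqrt{c_0}$. Proposition~\ref{PropStable}, applied with $m_0$ in place of $m$, gives with probability at least $1 - 2e^{-\ell}$ a set $G_0$ such that $|G_0^c| \le m_0/2$ and
\begin{equation}
\label{EqnCoarse}
\frac{n}{2} I \preceq A_H \preceq \frac{3n}{2} I \qquad \text{for all } H \subseteq G_0 \text{ with } |H^c| \le 4m_0.
\end{equation}
The number $N$ of indices with $|z_i| \ge \gamma/2$ satisfies $\E e^N \le (1+2c)^n$. Hence $N \le 2cn + \ell \le m_0$ with probability at least $1 - e^{-\ell}$. Moreover, for any $\beta$ in the ball, the upper bound in~\eqref{EqnCoarse} shows that at most $6nr^2/\gamma^2 = m_0/2$ indices $i \in G_0$ have $|x_i^T(\beta - \beta^*)| \ge \gamma/2$.

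Now take $\beta$ and $\beta'$ in the ball. Let $H$ consist of the indices in $(T \cap G_0) \setminus B$ whose residuals at both $\beta$ and $\beta'$ lie in $[-\gamma, \gamma]$. The counts above, together with $|T^c| + |B| \le m_0$, give $|H^c| \le 4m_0$. Since $\psi_\gamma$ is nondecreasing and equals the identity on $[-\gamma, \gamma]$, we obtain
\begin{equation*}
\langle \nabla \cL_\gamma(\beta) - \nabla \cL_\gamma(\beta'), \beta - \beta' \rangle \ge \frac{1}{|T|} \sum_{i \in H} \left(x_i^T(\beta - \beta')\right)^2 \ge \frac{1}{2} \|\beta - \beta'\|_2^2,
\end{equation*}
which is equivalent to the claim.
\end{proof}

The conclusions of Lemmas~\ref{LemGrad} and~\ref{LemCurv} hold together with probability at least $1 - 7e^{-\ell} \ge 1 - \tau$. Let $s := \|\nabla \cL_\gamma(\beta^*)\|_2 \lesssim \gamma\delta_m$, and take $c$ small enough that $s \le r/4$ and $c\gamma \le r/2$. For a unit vector $v$, the derivative of $t \mapsto \cL_\gamma(\beta^* + tv)$ is at least $t/2 - s$ on $[0, r]$. It is therefore positive on $(2s, r]$, and by convexity on $(2s, \infty)$. Thus $\cL_\gamma$ attains its minimum, and every minimizer satisfies
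\begin{equation*}
\|\widehat{\beta} - \beta^*\|_2 \le 2s \lesssim \gamma \delta_m \lesssim \gamma\left(\sqrt{\frac{p+\ell}{n}} + (\epsilon')^{1-1/k}\right).
\end{equation*}
Since $2s \le r/2$, the ball of radius $r/2$ around $\widehat{\beta}$ lies in the ball of Lemma~\ref{LemCurv}, which gives strong convexity and uniqueness. The last claim of the theorem follows from $(\ell/n)^{1-1/k} \le \sqrt{\ell/n}$ and from $\ell \le 4\log(1/\tau)$ for $\tau \le 1/2$.
\end{proof}

\section{Results regarding stability}
\label{SecStability}

It remains to prove Proposition~\ref{PropStable}. We do so in two steps, each of which fails with probability at most $e^{-\ell}$.

\subsection{Selecting the subset}

For a $p \times p$ matrix $A \succeq 0$ with eigenvalues $\lambda_1, \dots, \lambda_p$, define
\begin{equation*}
\Phi(A) := \min_{u > \|A\|_2} \left\{u + p \trace (uI - A)^{-1}\right\}.
\end{equation*}
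The expression in braces diverges at both ends of the interval, so the minimum is attained. It is also the average over $j$ of $\lambda_j + (u - \lambda_j) + p^2/(u - \lambda_j) \ge \lambda_j + 2p$. Hence
\begin{equation}
\label{EqnPhi}
\Phi(0) = 2p, \qquad \Phi(A) \ge \|A\|_2, \qquad \Phi(A) \ge 2p + \frac{\trace A}{p}.
\end{equation}
Let $R(A) := (uI - A)^{-1}$ at the minimizing $u$. The first-order condition reads $p \trace R(A)^2 = 1$, so $\trace R(A) \le 1$ by the Cauchy--Schwarz inequality.

Set $\alpha := m/(6n)$, so that $\ell \le \alpha n$ and $32\sigma^4 \alpha \le 1$. Start from $G = \emptyset$. For $i = 1, \dots, n$, let $R = R(\alpha A_G)$ for the current set $G$, and define
\begin{equation*}
a := \alpha\, x_i^T R x_i, \qquad b := \alpha p\, x_i^T R^2 x_i, \qquad q := a + b.
\end{equation*}
If $q \le 1/2$, add $i$ to $G$ and record the cost $\xi_i := b/(1-a)$. Otherwise, reject $i$ and record the cost $\xi_i := 1$.

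When $i$ is added, we have $a < 1$, so $R^{-1} - \alpha x_i x_i^T$ is positive definite. The Sherman--Morrison formula gives
\begin{equation*}
p \trace \left(R^{-1} - \alpha x_i x_i^T\right)^{-1} = p \trace R + \frac{b}{1-a}.
\end{equation*}
Keeping the same $u$ therefore shows that $\Phi(\alpha A_G)$ increases by at most $\xi_i$. Summing over $i$, the final set satisfies
\begin{equation}
\label{EqnCost}
\Phi(\alpha A_G) - 2p + |G^c| \le \sum_{i=1}^n \xi_i.
\end{equation}

We now bound the total cost. Whether $i$ is added or rejected, we have $0 \le \xi_i \le \min\{1, 2q\}$ and $\xi_i \le b + 4q^2$. (For an added index, use $1/(1-a) \le 1 + 2a \le 2$.) Hence
\begin{equation*}
e^{\xi_i} \le 1 + \xi_i + \xi_i^2 \le 1 + b + 8q^2.
\end{equation*}
Condition on $x_1, \dots, x_{i-1}$, which fixes $R$. Isotropy gives $\E b = \alpha p \trace R^2 = \alpha$. In an eigenbasis of $R$, the form $q$ is a nonnegative combination of the squared coordinates of $x_i$, with total weight $\alpha \trace(R + pR^2) \le 2\alpha$. Minkowski's inequality then gives $\E q^2 \le 4\alpha^2\sigma^4$. It follows that
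\begin{equation*}
\E\left[e^{\xi_i} \mid x_1, \dots, x_{i-1}\right] \le \exp\left(\alpha + 32\sigma^4\alpha^2\right).
\end{equation*}
Iterating this bound and applying Markov's inequality, we have with probability at least $1 - e^{-\ell}$ that
\begin{equation*}
\sum_{i=1}^n \xi_i \le D := \alpha n + 32\sigma^4\alpha^2 n + \ell \le 3\alpha n.
\end{equation*}
Combining this with~\eqref{EqnPhi} and~\eqref{EqnCost}, we obtain $|G^c| \le D \le m/2$ and $\trace A_G \le pD/\alpha \le 3np$, which proves (i). We also obtain
\begin{equation}
\label{EqnUpper}
\|A_G\|_2 \le \frac{D + 2p}{\alpha} = n + 32\sigma^4 \alpha n + \frac{2p + \ell}{\alpha} \le n\left(1 + 12\sigma^4 \eta_m\right).
\end{equation}

\subsection{The smallest eigenvalue}

Let $\cN$ be a $1/2$-net of the unit sphere with $|\cN| \le 5^p$. Recall that $\|M\|_2 \le 2\max_{v \in \cN} \|Mv\|_2$ for every $p \times p$ matrix $M$~\cite[Corollary 4.2.13 and Lemma 4.4.1]{Ver}. Applying this to a square root gives
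\begin{equation}
\label{EqnNet}
\|M\|_2 \le 4 \max_{v \in \cN} v^T M v \qquad \text{for all } M \succeq 0.
\end{equation}

Let $\rho := m/n$ and $Q := \sigma \rho^{-1/k}$. Fix $v \in \cN$, and define $U_i := \min\{(v^T x_i)^2, Q^2\}$. The moment bounds give $\E U_i \ge 1 - \sigma^k Q^{2-k} = 1 - \rho Q^2$ and $\E U_i^2 \le \sigma^4$. Since $e^{-t} \le 1 - t + t^2/2$ for $t \ge 0$,
\begin{equation*}
\E e^{-\rho U_i} \le \exp\left(-\rho(1 - \rho Q^2) + \frac{\rho^2 \sigma^4}{2}\right).
\end{equation*}
By Markov's inequality and a union bound over at most $5^p \le e^{2p}$ directions, with probability at least $1 - e^{-\ell}$, every $v \in \cN$ satisfies
\begin{equation*}
\sum_{i=1}^n U_i \ge n - mQ^2 - \frac{m\sigma^4}{2} - \frac{2p + \ell}{\rho}.
\end{equation*}

Now let $K \ge 1$, and let $H \subseteq G$ satisfy $|H^c| \le Km$. Each omitted index contributes at most $Q^2$ to the sum, and $mQ^2 = \sigma^2 n \rho^{1-2/k}$. Therefore,
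\begin{equation*}
v^T A_H v \ge \sum_{i=1}^n U_i - KmQ^2 \ge n\left(1 - 3K\sigma^4 \eta_m\right) \qquad \text{for all } v \in \cN.
\end{equation*}
The matrix $M := n(1 + 12\sigma^4\eta_m) I - A_H$ is positive semidefinite, by~\eqref{EqnUpper} and $A_H \preceq A_G$. We have just shown that $v^T M v \le 15K\sigma^4 n\eta_m$ on $\cN$, so~\eqref{EqnNet} gives $\|M\|_2 \le 60K\sigma^4 n\eta_m$. The eigenvalues of $A_H - nI$ thus lie between $-60K\sigma^4 n\eta_m$ and $12\sigma^4 n\eta_m$. This proves (ii) and completes the proof of Proposition~\ref{PropStable}. \qed

\section{Discussion}
\label{SecDiscussion}

We have shown that the guarantee for filtered Huber regression follows from scalar exponential moment bounds. The main point is that the stable subset only has to exist. It may therefore depend on the order of the sample, and choosing it sequentially replaces a uniform law of large numbers by a supermartingale.

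We have not optimized the constants, nor revisited the results of~\cite{PJL} on least trimmed squares, least absolute deviation, and postprocessing. It would be interesting to know whether sequential selection also gives a short proof of the dimension-free stability bounds of~\cite{ORT}, including the range $2 \le k < 4$.

\begin{thebibliography}{99}

\bibitem{ALO}
Z.~Allen-Zhu, Z.~Liao, and L.~Orecchia.
\newblock Spectral sparsification and regret minimization beyond matrix multiplicative updates.
\newblock In \emph{Symposium on Theory of Computing (STOC)}, 2015.

\bibitem{BSS}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
\newblock Twice-Ramanujan sparsifiers.
\newblock \emph{SIAM Journal on Computing}, 41:1704--1721, 2012.

\bibitem{DKKLMS}
I.~Diakonikolas, G.~Kamath, D.~M. Kane, J.~Li, A.~Moitra, and A.~Stewart.
\newblock Robust estimators in high dimensions without the computational intractability.
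\newblock In \emph{Foundations of Computer Science (FOCS)}, 2016.

\bibitem{DK}
I.~Diakonikolas and D.~M. Kane.
\newblock Recent advances in algorithmic high-dimensional robust statistics.
\newblock arXiv:1911.05911, 2019.

\bibitem{DKP}
I.~Diakonikolas, D.~M. Kane, and A.~Pensia.
\newblock Outlier robust mean estimation with subgaussian rates via stability.
\newblock In \emph{Advances in Neural Information Processing Systems}, 2020. arXiv:2007.15618.

\bibitem{HKZ}
D.~Hsu, S.~M. Kakade, and T.~Zhang.
\newblock A tail inequality for quadratic forms of subgaussian random vectors.
\newblock \emph{Electronic Communications in Probability}, 17, 2012.

\bibitem{KM}
V.~Koltchinskii and S.~Mendelson.
\newblock Bounding the smallest singular value of a random matrix without concentration.
\newblock \emph{International Mathematics Research Notices}, 2015(23):12991--13008, 2015.

\bibitem{Mau}
A.~Maurer.
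\newblock A bound on the deviation probability for sums of non-negative random variables.
\newblock \emph{Journal of Inequalities in Pure and Applied Mathematics}, 4(1), 2003.

\bibitem{ORT}
R.~I. Oliveira, Z.~F. Rico, and P.~Thompson.
\newblock The optimization landscape of robust high-dimensional mean estimation: stability, moment adaptation, and mirror descent reweighting.
\newblock arXiv:2611.14966, 2026.

\bibitem{PJL}
A.~Pensia, V.~Jog, and P.-L. Loh.
\newblock Robust regression with covariate filtering: Heavy tails and adversarial contamination.
\newblock \emph{Journal of the American Statistical Association}, pages 1002--1013, 2025.
\newblock Results are cited by their numbers in arXiv:2009.12976.

\bibitem{PV}
L.~Pesenti and A.~Vladu.
\newblock Discrepancy minimization via regularization.
\newblock arXiv:2211.05509, 2022.

\bibitem{SV}
N.~Srivastava and R.~Vershynin.
\newblock Covariance estimation for distributions with $2+\varepsilon$ moments.
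\newblock \emph{The Annals of Probability}, 41(5):3081--3111, 2013.

\bibitem{SZF}
Q.~Sun, W.-X. Zhou, and J.~Fan.
\newblock Adaptive Huber regression.
\newblock \emph{Journal of the American Statistical Association}, 115:254--265, 2020.

\bibitem{Ver}
R.~Vershynin.
\newblock \emph{High-Dimensional Probability}.
\newblock Cambridge University Press, 2018.

\end{thebibliography}

\appendix

\section{Other filtering algorithms}
\label{AppFilter}

This appendix justifies Remark~\ref{RemAnyFilter}; it is not needed for Algorithm~\ref{AlgFilter}. For $\theta \le \delta$, a finite multiset $S \subseteq \R^p$ is \emph{$(\theta, \delta)$-stable} if every subset of at least $(1-\theta)|S|$ points has an empirical mean of norm at most $\delta$, and an empirical second moment matrix within $\delta^2/\theta$ of $I$ in spectral norm. The filter in~\cite[Theorem 2.3]{PJL} is specified by the following guarantee, for positive constants $C_1, \dots, C_4$:
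\begin{quote}
Suppose the clean covariates contain a $(C_1\epsilon', \delta)$-stable subset of at least $(1-\epsilon')n$ points, and $|B| \le \epsilon' n$. Then with probability $1 - O(e^{-\Omega(n\epsilon')})$, the output has at least $(1 - C_2\epsilon')n$ points and is $(C_3\epsilon', C_4\delta)$-stable.
\end{quote}

\begin{proposition}
Theorem~\ref{ThmMain} holds for any filter with this guarantee, provided $n\epsilon'$ is at least a sufficiently large multiple of $\ell$. The constants then also depend on those in the guarantee.
\end{proposition}

\begin{proof}
Let $m = \lceil \epsilon' n \rceil$, and suppose the conclusions of Proposition~\ref{PropStable} hold. Both $|G^c|$ and $|B|$ are at most $m/2 \le \epsilon' n$. Conditionally on the matrices $x_i x_i^T$, the set $G$ is fixed, and by symmetry the $x_i$'s are fixed up to independent uniform signs. Lemma~\ref{LemSigns} and~\eqref{EqnClean} give $\|\sum_{i \in G} x_i\|_2 \lesssim n\delta_m$, outside an event of probability $e^{-\ell}$.

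Let $H \subseteq G$ satisfy $|H| \ge (1 - C_1\epsilon')|G|$, so $|H^c| \le (C_1+1)m \le n/2$ for small $c$. By (ii) and the Cauchy--Schwarz inequality,
\begin{equation*}
\Big\|\sum_{i \in H} x_i\Big\|_2 \le \Big\|\sum_{i \in G} x_i\Big\|_2 + \sqrt{|H^c| \, \|A_G - A_H\|_2} \lesssim n\delta_m, \qquad \big\|A_H - |H| I\big\|_2 \lesssim n\eta_m + m \lesssim n\eta_m.
\end{equation*}
Since $\delta_m \ge \epsilon'$ and $\eta_m \le \delta_m^2/\epsilon' \le 2\eta_m$, the points indexed by $G$ are $(C_1\epsilon', \delta)$-stable for some $\delta \lesssim \delta_m$. Outside a further event of probability $e^{-\ell}$, the guarantee gives
\begin{equation*}
|T^c| \le C_2 m \qquad \text{and} \qquad \|\tA_T\|_2 \le n\left(1 + \frac{C_4^2\delta^2}{C_3\epsilon'}\right),
\end{equation*}
which is~\eqref{EqnFilter} for a constant $K$. The proof of Theorem~\ref{ThmMain} now applies unchanged, with total failure probability at most $8e^{-\ell} = \tau$.
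\end{proof}

\end{document}
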